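# Robustly Optimal Mechanisms for Selling Goods in Overlapping Categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller of several goods has information on the means of a buyer's values, and bounds on the dispersion of the total value of certain categories of goods. Che and Zhong (2025) show that, if the categories form a partition, selling each one as a bundle maximizes worst-case revenue. We remove the partition assumption and construct a saddle point for every family of categories. We then determine exactly which families admit simple solutions. A menu of upgrades is always robustly optimal if and only if the categories form a hierarchy. Bundled sales along a random partition are always robustly optimal if and only if that hierarchy has at most two levels.

## 1. Introduction

What should a seller do when her data come at several levels of aggregation at once? A broadcaster may know how much the value of each channel varies, and also how much the value of the whole lineup varies. The first kind of knowledge suggests separate sales, and the second suggests a bundle.

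Che and Zhong (2025) solve the seller's problem when each good belongs to exactly one category. Their Theorem 1 shows that it is robustly optimal to sell each category as a bundle at a random price. Both their mechanism and their worst-case distribution are built category by category, so the construction does not apply once categories overlap.

Our first result, Theorem 1, solves the problem for an arbitrary family of categories. The worst-case distribution lies on a curve that solves a convex variational problem. The same problem, with the starting point of the curve held fixed, gives the buyer's utility in a robustly optimal mechanism.

Theorems 2–4 then identify the exact scope of three simple formats.

| Format | Robustly optimal for all moment data if and only if |
|---|---|
| Bundled sales, fixed partition | the categories are disjoint |
| Bundled sales, random partition | the categories form a hierarchy with at most two levels |
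| Menu of upgrades | the categories form a hierarchy |

Sufficiency in the first row is Che and Zhong's theorem. The other five implications are new. With two goods, the second row says that the seller need only randomize between separate sales and pure bundling. Outside hierarchies, she may have to use a mechanism in which a buyer with higher values pays less.

This paper relates to two strands of literature. The first is robust screening. Carroll (2017) establishes the robust optimality of separate sales under known marginals. Wang (2024) and Zhang and Zhou (2026) obtain further bundling results for partitions. Bounding payments below by a combination of moment functions comes from the single-good analysis of Carrasco et al. (2018). Pareto worst cases appear there and in Roesler and Szentes (2017), Du (2018), and Deb and Roesler (2024). Under a known prior and ambiguous information, Brooks and Du (2024) show that one-dimensional signals asymptotically suffice in multi-good auctions. Our objective $J$ is the single-buyer counterpart of their revenue bound. To our knowledge, no earlier paper solves the problem with overlapping moment conditions.

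The second strand studies the form of Bayesian optimal mechanisms. Bergemann et al. (2021) give conditions for upgrade pricing. Hart and Reny (2015) show that revenue can fall when values rise, and Ben-Moshe, Hart and Nisan (2022) study mechanisms that rule this out. We also borrow two tools: the construction of utility from paths of types (Rochet, 1987) and the exchange property of laminar concave functions (Murota, 2003).

Section 2 presents the model. Section 3 constructs the robustly optimal mechanisms, Section 4 proves that our conditions are necessary, and Section 5 concludes. Proofs are in the Appendix.

## 2. Model

A seller offers goods $N=\{1,\dots,n\}$ to one buyer with additive private values $v\in\mathbb R^n_+$. For $U\subset N$ we write $v_U=\sum_{i\in U}v_i$, abbreviating $v_{\{1,2\}}$ to $v_{12}$.

**Moment conditions.** Let $\mathcal K$ be any family of nonempty subsets of $N$, called *categories*, whose union is $N$. Each category has a convex moment function $\phi_K:\mathbb R_+\to\mathbb R_+$, with finite slope at zero and $\phi_K(y)/y\to\infty$ as $y\to\infty$. Given a compact convex set $\Omega\subset\mathbb R_+^{n+|\mathcal K|}$, the ambiguity set is

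$$\mathcal F=\big\{F:\ \mathbb E_F[v]=m\text{ and }\mathbb E_F[\phi_K(v_K)]\le s_K\ \ \forall K,\text{ for some }(m,s)\in\Omega\big\}.$$

We assume that some $(m,s)\in\Omega$ has $m\gg0$ and $s_K>\phi_K(m_K)$ for all $K$. We call $((\phi_K),\Omega)$ the *moment data*.

Two categories *cross* if they intersect and neither contains the other. The family $\mathcal K$ is a *hierarchy* if no two categories cross. A hierarchy has *at most two levels* if it contains no chain $K\subsetneq K'\subsetneq K''$.

**Example 1.** There are two goods. The seller knows both means and has bounds on the variances of $v_1$, $v_2$ and $v_{12}$. This is a two-level hierarchy with $\phi_K(y)=y^2$.

**Feasible mechanisms.** A mechanism $M=(q,t)$ consists of Borel maps $q:\mathbb R_+^n\to[0,1]^n$ and $t:\mathbb R^n_+\to\mathbb R_+$ such that

$$v\cdot q(v)-t(v)\ge\max\{0,\ v\cdot q(v')-t(v')\}\qquad\text{for all }v,v'.$$

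Three classes will matter.

- In *bundled sales*, the seller draws a partition of $N$ and a price in $[0,\infty]$ for each cell. The buyer takes every cell whose value is at least its price. The partition may be fixed or random.
- An *upgrade menu* offers lotteries $q(x)\in[0,1]^n$ at prices $P(x)$, for $x\in[1,\infty]$. Both are nondecreasing in $x$ and start at zero. The buyer takes the highest of his best options.
- A mechanism is *monotone* if $t$ is nondecreasing. Both preceding classes are monotone.

**Robustness solution concept.** Let $R(M,F)=\mathbb E_F[t(v)]$ and $R^*=\sup_M\inf_{F\in\mathcal F}R(M,F)$. A mechanism that guarantees $R^*$ is *robustly optimal*. A pair $(M^*,F^*)$ with $F^*\in\mathcal F$ is a *saddle point* if $R(M,F^*)\le R(M^*,F^*)\le R(M^*,F)$ for all $M$ and all $F\in\mathcal F$.

### 2.1 Discussion of the model

Che and Zhong require $\mathcal K$ to be a partition and $\phi_K''\ge\varepsilon>0$. They also require the dispersions to equal $s_K$, where we impose upper bounds.

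For a partition with positive category means, the two formulations give every mechanism the same guarantee. Indeed, take $F$ with means $m$ and dispersions at most $s$. Mix in, with probability $\varepsilon$, a distribution under which each category's value vector is independently either zero or a multiple of its mean vector. Choose the multiples and their probabilities to preserve $m$ and make the dispersions exactly $s$. Since $t(v)\le v_N$, revenue rises by at most $\varepsilon m_N$.

With overlapping categories the formulations can differ, and our results concern upper bounds.

## 3. Robustly Optimal Mechanisms

Let $X$ be Pareto distributed, with $\Pr[X\ge x]=1/x$ for $x\ge1$. A *curve* is a map $V:[1,\infty)\to\mathbb R^n_+$. Put $W(x)=V(x)/x$ and

$$J(V)=\sum_{i\in N}\ \sup_{1\le x_0<\dots<x_k}\Big\{\sum_{l<k}\big(W_i(x_l)-W_i(x_{l+1})\big)_++W_i(x_k)\Big\}.$$

Thus $J$ is the total decrease of $W$, including a final drop to zero. For a smooth curve with $W(\infty)=0$, it is the expected sum of the positive parts of the virtual values $V_i(X)-XV_i'(X)$. Let $\mathcal V$ be the convex set of curves for which $J(V)$ and all $\mathbb E[\phi_K(V_K(X))]$ are finite.

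**Theorem 1.** *Let $\mathcal K$ be any family of categories.*

1. *The optimal revenue guarantee is*
$$R^*=\min\{J(V):\ V\in\mathcal V,\ \text{the law of }V(X)\text{ lies in }\mathcal F\}.\tag{1}$$
2. *There is a function $g(v)=c+\lambda\cdot v-\sum_K\eta_K\phi_K(v_K)$, with $\eta\ge0$, such that*
$$\mathbb E_F[g]\ge R^*\quad\forall F\in\mathcal F,\qquad\qquad \mathbb E[g(V(X))]\le J(V)\quad\forall V\in\mathcal V.\tag{2}$$
3. *The function*
$$u(v)=\inf\{J(V)-\mathbb E[g(V(X))]:\ V\in\mathcal V,\ V(1)=v\}\tag{3}$$
*is the buyer's utility in a mechanism $M^*$ with $t^*\ge g$. If $V^*$ solves (1) and $F^*$ is the law of $V^*(X)$, then $(M^*,F^*)$ is a saddle point.*

*Proof.* See Appendix A.1.

The coefficients of $g$ are the Lagrange multipliers of (1). Formula (3) gives each type the least loss that nature would suffer by starting her curve there. This loss is convex in $v$, which yields incentive compatibility. Nature can always begin by moving along the ray through $v$, and this option forces $t^*(v)\ge g(v)$.

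For hierarchies the solution is much more explicit. Define

$$G(w)=\max_{0\le v\le w}g(v),\qquad \alpha_i=\sup_{x\ge1}\frac{V_i^*(x)}{x},$$

and let $\pi(x)$ be the vector of right partial derivatives of $G$ at $x\alpha$.

**Theorem 2.** *Suppose $\mathcal K$ is a hierarchy. Then*

$$R^*=\alpha_N=\min\{a_N:\ v\le Xa\text{ a.s. for some random vector }v\text{ with law in }\mathcal F\}.$$

*The vector $\alpha$ minimizes $w_N-\mathbb E[G(Xw)]$ over $w\ge0$, and $V^*(x)$ maximizes $g$ on $[0,x\alpha]$ for almost every $x$. The following upgrade menu is robustly optimal:*

$$q(x)=\int_1^x\frac{\pi(y)}{y}\,dy,\qquad P(x)=G(x\alpha).\tag{4}$$

*Proof.* See Appendix A.2.

Consider Example 1 with $\eta\gg0$ and $\alpha\gg0$. The worst case follows the ray $x\alpha$ until one partial derivative of $g$, say the first, reaches zero. Next, $V_2^*$ keeps rising while $V_1^*$ *falls*, which economizes on the variance of the total. Unlike Che and Zhong's worst case, this distribution is not comonotonic.

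**Theorem 3.** *Suppose $\mathcal K$ is a hierarchy with at most two levels. Then a bundled sales mechanism is robustly optimal.*

*More precisely, divide each maximal category into blocks: the categories strictly inside it, and the set of its remaining goods. Within each maximal category, the seller offers a random collection of blocks as one bundle and prices the other blocks separately.*

*Proof.* See Appendix A.3.

### 3.1 Implications

If $\mathcal K$ is a partition, each category is a single block. Theorem 3 then reduces to Che and Zhong's Theorem 1. With two goods, every family satisfies the hypothesis of Theorem 3.

**Corollary 1.** *With two goods, a randomization between separate sales and pure bundling is robustly optimal for all categories and all moment data.*

Che and Zhong ask what ambiguity would lead a seller to offer goods both separately and as a bundle. Overlapping dispersion bounds provide one answer, because Theorem 4 shows that neither format need suffice alone. Here the formats are mixed across the seller's random draws, rather than within a single price list.

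## 4. Necessity of the Conditions

**Theorem 4.** *Fix $\mathcal K$. In each case below there are moment data, with smooth $\phi_K$ and $\phi_K''\ge\varepsilon>0$, for which the best guarantee in the stated class is strictly below $R^*$.*

1. *Two distinct categories intersect, and the class is bundled sales with a fixed partition.*
2. *The family is not a hierarchy with at most two levels, and the class is all bundled sales mechanisms.*
3. *Two categories cross, and the class is all monotone mechanisms.*

*Proof.* See Appendix A.4.

**Why do bundled sales fail with three levels?** Their revenue depends only on the marginal distributions of the bundle values $v_U$. With three nested categories, nature can rearrange the worst case so that each $v_U$ remains stochastically below $X\alpha_U$ while $\mathbb E[g]$ rises. An upgrade menu collects that increase, and bundled sales cannot.

**Why do monotone mechanisms fail when categories cross?** Take the categories $\{1,2\}$ and $\{2,3\}$. Growth in $v_2$ first crowds out $v_1$. Growth in $v_3$ then crowds out $v_2$, so $v_1$ rebounds. A monotone mechanism never earns more than it would on the dominating ray $X\alpha$, but an unrestricted mechanism can exploit the rebound.

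## 5. Concluding Remarks

The seller's problem has a saddle point with a one-dimensional worst case however the categories overlap. The pattern of overlap determines how simple her mechanism can be.

We leave two questions open. The first concerns exact dispersions for overlapping categories, where multipliers may be negative and $g$ need not be concave. The second is which families admit a robustly optimal randomization over arbitrary deterministic price lists. Theorem 3 gives a sufficient condition, but Theorem 4 does not cover that larger class.

## A. Appendix: Proofs

### A.1 Proof of Theorem 1

**Lemma A.1.** *For every mechanism and every curve with $J(V)<\infty$, we have $\mathbb E[t(V(X))]\le J(V)$.*

*Proof.* Let $b(x)$ be the utility of type $V(x)$ divided by $x$, so that $0\le b(x)\le W_N(x)$. Fix $\tau>1$. Type $V(\tau x)$ does not gain by imitating $V(x)$, and $0\le q_i\le 1$. Hence

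$$\Big(1-\frac1\tau\Big)\frac{t(V(x))}{x}\le\sum_i\big(W_i(x)-W_i(\tau x)\big)_++b(\tau x)-b(x).$$

Sum over $x=\xi,\xi\tau,\dots,\xi\tau^k$. The right side is at most $J(V)$ for every $k$. Let $k\to\infty$ and integrate over $\xi\in[1,\tau)$ against $d\xi/\xi$. This gives $(1-1/\tau)\,\mathbb E[t(V(X))]\le J(V)\log\tau$. Now let $\tau\downarrow1$. ∎

**Construction of $F^*$.** Let $\bar R$ be the infimum in (1). It is finite because a suitable constant curve is feasible. Along a minimizing sequence, the functions $W_i$ are uniformly bounded and have uniformly bounded variation. By Helly's selection theorem, a subsequence of the curves converges pointwise to some $V^*$. We may assume that the associated points of $\Omega$ converge to some $(m^*,s^*)$.

The functional $J$ is convex and lower semicontinuous under pointwise convergence, so $J(V^*)\le\bar R$. Fatou's lemma preserves the dispersion bounds. The $\phi_K$ are superlinear and the categories cover $N$, so the sequence is uniformly integrable and $\mathbb E[V^*(X)]=m^*$. Thus $V^*$ attains $\bar R$.

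**Construction of $g$.** Let $r(m,s)$ be the infimum of $J$ over curves in $\mathcal V$ with means $m$ and dispersions at most $s$. This function is convex, nonnegative and nonincreasing in $s$. Constant curves show that it is finite in a neighborhood of the strictly feasible point of $\Omega$.

The point $(m^*,s^*)$ minimizes $r$ over $\Omega$. By the subdifferential sum rule, $r$ has a subgradient $(\lambda,-\eta)$ there such that $\lambda\cdot(m-m^*)-\eta\cdot(s-s^*)\ge0$ on $\Omega$. Monotonicity in $s$ gives $\eta\ge0$. Set

$$g(v)=\bar R+\lambda\cdot(v-m^*)-\sum_K\eta_K\big(\phi_K(v_K)-s_K^*\big).$$

The inequality on $\Omega$ gives the first part of (2), with $\bar R$ in place of $R^*$. The subgradient inequality gives the second part.

**Construction of $M^*$.** The function $u$ in (3) is finite, and it is nonnegative by (2). It is convex because $J$ is convex and $g$ is concave.

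Changing a curve at the single point $x=1$, from $v$ to $v'$, leaves its law unchanged. It raises $J$ by at most $\sum_i(v_i'-v_i)_+$. Hence

$$u(v')\le u(v)+\sum_i(v_i'-v_i)_+.$$

So $u$ is nondecreasing. Its extension $v\mapsto u(v_+)$ to $\mathbb R^n$ is convex and has all subgradients in $[0,1]^n$. Moreover, $u(0)\le u(V^*(1))\le\bar R-\mathbb E_{F^*}[g]\le0$, so $u(0)=0$.

Let $q^*(v)$ be the least-norm maximizer of $v\cdot q$ over $q\in\partial u(v)$, which is a Borel selection. Let $t^*(v)=v\cdot q^*(v)-u(v)$. Convexity, $u\ge0$ and $u(0)=0$ make $(q^*,t^*)$ a feasible mechanism.

**Verification of the saddle point.** Fix $v$ and $\tau>1$, and take any $\tilde V\in\mathcal V$ with $\tilde V(1)=\tau v$. Define $V(x)=xv$ for $x\le\tau$ and $V(x)=\tilde V(x/\tau)$ for $x\ge\tau$. Then $J(V)=J(\tilde V)/\tau$, and

$$\mathbb E[g(V(X))]=\int_1^\tau \frac{g(xv)}{x^2}\,dx+\frac1\tau\,\mathbb E[g(\tilde V(X))].$$

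Taking the infimum over $\tilde V$ gives

$$u(v)\le\frac{u(\tau v)}{\tau}-\int_1^\tau\frac{g(xv)}{x^2}\,dx.$$

The right derivative of $u(\tau v)$ at $\tau=1$ is $v\cdot q^*(v)$. Differentiating the inequality at $\tau=1$ therefore yields $t^*(v)\ge g(v)$.

By Lemma A.1, for all $M$ and all $F\in\mathcal F$,

$$R(M,F^*)\le J(V^*)=\bar R\le\mathbb E_F[g]\le R(M^*,F).$$

Thus $(M^*,F^*)$ is a saddle point and $\bar R=R^*$. ∎

### A.2 Proof of Theorem 2

The function $G$ is continuous, concave and nondecreasing. Let $\mathcal L$ consist of the categories and the singletons. Say that $z$ *conforms* to $d$ if, for every $K\in\mathcal L$, $z_K\neq0$ implies $z_Kd_K>0$.

We use the following fact: *every $d\in\mathbb R^n$ is a nonnegative combination of conforming vectors of the forms $e_i$, $-e_j$ and $e_i-e_j$.* To see this, arrange $\mathcal L$ as a tree under inclusion, adding a root. Send $d_K$ units of flow from each $K$ to its parent. Flow is conserved except at the singletons and the root. Decomposing it into directed paths gives the required vectors.

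**Lemma A.2.** *If $\mathcal K$ is a hierarchy, then $\mathbb E[G(Xa)]\le a_N$ for all $a\ge0$.*

*Proof.* Let $g_\varepsilon(v)=g(v)-\varepsilon\|v\|^2$. Take $w\le w'$, and let $v$ and $v'$ be the unique maximizers of $g_\varepsilon$ on $[0,w]$ and $[0,w']$. We claim that $v_i<w_i$ implies $v_i'\le v_i$.

Otherwise, some $z$ of the form $e_i$ or $e_i-e_j$ conforms to $v'-v$. For small $\delta>0$ we have $v+\delta z\in[0,w]$ and $v'-\delta z\in[0,w']$. For every $K\in\mathcal L$, this exchange moves $v_K$ and $v_K'$ weakly closer while preserving their sum. By concavity, term by term,

$$g_\varepsilon(v+\delta z)+g_\varepsilon(v'-\delta z)\ge g_\varepsilon(v)+g_\varepsilon(v').$$

This contradicts uniqueness and proves the claim.

Now fix $L>1$, and let $V(x)$ maximize $g_\varepsilon$ on $[0,\min\{x,L\}a]$. For each $x$, either $V_i(x)=\min\{x,L\}a_i$, or the claim shows that $V_i$ never again exceeds $V_i(x)$. In both cases $V_i(x')/x'\le V_i(x)/x$ for $x'>x$. Hence $J(V)=V_N(1)\le a_N$. The curve is bounded, so (2) gives

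$$\mathbb E[G(\min\{X,L\}a)]-\varepsilon L^2\|a\|^2\le\mathbb E[g(V(X))]\le a_N.$$

Let $\varepsilon\to0$ and then $L\to\infty$. ∎

**Lemma A.3.** *If $\mathcal K$ is a hierarchy, the vector $p$ of right partial derivatives of $G$ at $w$ is a supergradient of $G$ at $w$.*

*Proof.* First take $w'\ge w$, and let $v$ and $v'$ maximize $g$ on $[0,w]$ and $[0,w']$. Write $v'-v=\sum_kc_kz^k$, with $c_k>0$ and each $z^k$ conforming and of one of the three forms. The directional derivative $g'(v;\cdot)$ is additive on conforming vectors, so

$$G(w')-G(w)\le g'(v;v'-v)=\sum_kc_k\,g'(v;z^k).$$

Suppose $z^k$ has entry $+1$ at a coordinate $i$ with $v_i=w_i$. Then $v+\delta z^k\in[0,w+\delta e_i]$ for small $\delta$, so $g'(v;z^k)\le p_i$. For any other $z^k$ we have $v+\delta z^k\in[0,w]$, so $g'(v;z^k)\le0$. Summing gives $G(w')-G(w)\le p\cdot(w'-w)$.

Thus $G'(w;d)\le p\cdot d$ for $d\ge0$. Since $G'(w;\cdot)$ is superadditive, equality holds. For arbitrary $w'\ge0$, superadditivity now gives

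$$G(w')-G(w)\le G'(w;w'-w)\le G'(w;w')-G'(w;w)=p\cdot(w'-w).\qquad∎$$

In the next two lemmas, $H$ is any continuous, concave, nondecreasing function on $\mathbb R^n_+$.

**Lemma A.4.** *Suppose $\mathbb E[H(Xw)]\le w_N$ for all $w\ge 0$, with equality at $\alpha$. Then $H(\alpha)=0$, and $\int_1^\infty\partial_i^+H(x\alpha)\,dx/x\le1$ for every $i$.*

*Proof.* Taking $w=\tau\alpha$ gives $\int_\tau^\infty H(x\alpha)x^{-2}dx\le\alpha_N$ for all $\tau>0$, with equality at $\tau=1$. Differentiating there gives $H(\alpha)=0$. For the second claim, take $w=\alpha+\delta e_i$ and let $\delta\downarrow0$, applying monotone convergence to the difference quotients. ∎

**Lemma A.5.** *Suppose $H(\alpha)=0$. Let $\pi(x)\ge0$ be a measurable supergradient of $H$ at $x\alpha$, with $\int_1^\infty\pi_i(x)\,dx/x\le1$ for all $i$. Then the menu (4), with $H$ in place of $G$, collects at least $H(v)$ from every type $v$.*

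*Proof.* We have $P(x)=\int_1^x\pi(y)\cdot\alpha\,dy$. Type $v$'s payoff from option $x$ is therefore

$$\int_1^x\pi(y)\cdot(v-y\alpha)\,\frac{dy}{y}.$$

This is a continuous map from $[1,\infty]$ to $[-\infty,\infty)$, so it has a largest maximizer $\hat x$. The supergradient inequality gives $\pi(y)\cdot(v-y\alpha)\ge H(v)-P(y)$.

Suppose $P(\hat x)<H(v)$. If $\hat x<\infty$, the payoff strictly increases just to the right of $\hat x$, a contradiction. If $\hat x=\infty$, then $\pi(y)\cdot v\ge H(v)-P(\infty)>0$ for all $y$, which contradicts the integrability of $\pi(y)/y$. ∎

To finish, let $v\le Xa$ have law in $\mathcal F$. By (2) and Lemma A.2,

$$R^*\le\mathbb E[g(v)]\le\mathbb E[G(Xa)]\le a_N.$$

For $v=V^*(X)$ and $a=\alpha$ we also have $\alpha_N\le J(V^*)=R^*$, so every inequality is an equality. This proves the claims about $R^*$, $\alpha$ and $V^*$. By Lemmas A.3–A.5, the menu (4) is feasible and collects at least $G\ge g$. By (2), it guarantees $R^*$. ∎

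### A.3 Proof of Theorem 3

**Reduction to blocks.** Replace each $\lambda_i$ by the largest coefficient in its block, and call the resulting functions $\bar g\ge g$ and $\bar G\ge G$. They depend only on block totals. Also $\bar G(w)=G(\hat w)$, where $\hat w$ moves each block's total to a good with the largest coefficient.

It follows that $\mathbb E[\bar G(Xw)]\le w_N$ for all $w$, with equality at $\alpha$. So Lemma A.4 applies to $\bar G$. We now treat blocks as goods, indexed by $j$. It suffices to find a bundled sales mechanism with $t\ge\bar G$.

**Decomposition of $\bar G$.** The function $\bar g-\bar g(0)$ is a sum over maximal categories $T$ of terms

$$g^T(v)=\sum_{j\in T}f_j(v_j)-\psi(v_T),$$

where each $f_j$ is concave, $\psi$ is convex, and all vanish at zero. For $z\in\mathbb R$, let $D_j(z)$ and $S(z)$ be the Lebesgue measures, possibly infinite, of $\{y\ge0:f_j'(y)>z\}$ and $\{y\ge0:\psi'(y)<z\}$. Then $D_j$ is nonincreasing and $S$ is nondecreasing. By Fubini's theorem,

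$$g^T(v)=\int_{\mathbb R}\Big[\sum_{j\in T}\min\{v_j,D_j(z)\}-(v_T-S(z))_+\Big]dz.$$

For $v\le w$, the integrand is at most

$$\rho_{T,z}(w):=\min\Big\{S(z),\ \sum_{j\in T}\min\{w_j,D_j(z)\}\Big\}.$$

Let $v$ maximize $g^T$ on $[0,w]$. There is a subgradient $z^*$ of $\psi$ at $v_T$ such that each $v_j$ maximizes $f_j(y)-z^*y$ on $[0,w_j]$.

- For $z>z^*$ we have $v_T\le S(z)$ and $v_j\ge\min\{w_j,D_j(z)\}$.
- For $z<z^*$ we have $v_T\ge S(z)$ and $v_j\le D_j(z)$.

In both cases the integrand equals $\rho_{T,z}(w)$. Hence $\bar G(w)=\bar g(0)+\sum_T\int\rho_{T,z}(w)\,dz$.

When $\sum_{j\in T}D_j(z)\le S(z)$, split $\rho_{T,z}$ into the single-block terms $\rho_{j,z}(w)=\min\{w_j,D_j(z)\}$. Call the unsplit terms *joint*. Index all terms by $\omega$, with Lebesgue measure $d\omega$ in $z$, so that

$$\bar G(w)=\bar g(0)+\int\rho_\omega(w)\,d\omega.$$

**The offers.** Every right partial derivative of $\rho_\omega$ at $x\alpha$ is $0$ or $1$. Let $U=U_\omega(x)$ be the set of blocks for which it is $1$. Directly from the definitions,

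$$\rho_\omega(v)\le\rho_\omega(x\alpha)+v_U-x\alpha_U,\qquad \frac{d^+}{dx}\rho_\omega(x\alpha)=\alpha_U.\tag{5}$$

Associate with $(\omega,x)$ the offer of the bundle $U$ at price $x\alpha_U$. Give the nonempty offers the measure $\nu=d\omega\,dx/x$. By monotone convergence and Lemma A.4,

$$\nu\{j\in U\}=\int_1^\infty\partial_j^+\bar G(x\alpha)\,\frac{dx}{x}\le1\qquad\text{for every block }j.\tag{6}$$

**Assembling a random partition.** A joint term of $T$ makes a nonempty offer at $(z,x)$ exactly when

$$\sum_{j\in T}\min\{x\alpha_j,D_j(z)\}<S(z)<\sum_{j\in T}D_j(z).$$

The bundle offered is then $\{j\in T:x\alpha_j<D_j(z)\}$.

If two pairs $(z,x)$ satisfy these inequalities, so does their coordinatewise maximum. For the first inequality, start from the pair with the larger $x$ and raise $z$. The second inequality depends only on $z$. The bundle at the maximum is contained in both original bundles. Since there are finitely many bundles, all joint offers of $T$ therefore share a common block. By (6), their total measure is at most one.

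For each $T$, draw a joint offer according to $\nu$, and draw none with the remaining probability. Let $b_j$ be the probability that block $j$ is included. By (6), the single-block offers for $j$ have measure at most $1-b_j$. If $j$ is not included, draw one of these offers according to $\nu/(1-b_j)$, and set an infinite price with the remaining probability. This is a bundled sales mechanism whose offers occur exactly with the frequencies $\nu$.

**Revenue.** Type $v$ pays

$$t(v)=\int\!\!\int_1^\infty\alpha_U\,\mathbf 1\{v_U\ge x\alpha_U\}\,dx\,d\omega.$$

Let $\bar x$ be the first $x\ge1$ with $\rho_\omega(x\alpha)\ge\rho_\omega(v)$. Since $\nu$ is finite, for almost every $\omega$ some $U_\omega(x)$ is empty, and then (5) shows that $\bar x<\infty$.

By (5), the buyer accepts every offer with $x<\bar x$. The inner integral is therefore at least

$$\rho_\omega(\bar x\alpha)-\rho_\omega(\alpha)\ge\rho_\omega(v)-\rho_\omega(\alpha).$$

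Hence $t(v)\ge\bar G(v)-\bar G(\alpha)=\bar G(v)\ge g(v)$, and (2) completes the proof. ∎

### A.4 Proof of Theorem 4

Each construction uses two or three *core* goods. The following lemma extends it to the given family $\mathcal K$.

**Lemma A.6.** *Let $C\subset N$, let $K_1,K_2,\dots$ be distinct categories, and let*
$$g^\circ(v)=c+\sum_{i\in C}\lambda_iv_i-\sum_j\psi_j(v_{K_j\cap C}),$$
*with each $\psi_j$ nonnegative, nondecreasing and convex. Suppose some mechanism for the goods in $C$ has $t\ge g^\circ$. Let $F_1,F_2$, possibly equal, be bounded distributions on these goods with positive means and $\mathbb E_{F_l}[g^\circ]>\gamma$. Let $F_l^\delta$ extend $F_l$ by giving every other good the value $\delta$.*

*Then, for small $\delta>0$, there are moment data with smooth $\phi_K$ and $\phi_K''\ge\varepsilon>0$ for which $F_1^\delta,F_2^\delta\in\mathcal F$ and $R^*>\gamma+n\delta$.*

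*Proof.* Mollify $\psi_j$ and add a small quadratic. This gives $\phi_{K_j}\ge\psi_j$ with $\phi_{K_j}\le\psi_j+\delta$ on the relevant bounded range. Take $\phi_K(y)=y^2$ for the other categories. Let $\Omega$ be the segment joining the points $\big(\mathbb E_{F_l^\delta}[v],(\mathbb E_{F_l^\delta}[\phi_K(v_K)]+\delta)_K\big)$ for $l=1,2$. These points are strictly feasible.

Since $\psi_j(v_{K_j\cap C})\le\phi_{K_j}(v_{K_j})$, every $F\in\mathcal F$ satisfies $\mathbb E_F[g^\circ]\ge\min_l\mathbb E_{F_l}[g^\circ]-O(\delta)$. The given mechanism guarantees this amount. ∎

Say that $(\alpha,\pi,V^\circ)$ *supports* a concave function $g^\circ$ if the following conditions hold:

- $V^\circ(1)=\alpha$ and $g^\circ(\alpha)=0$;
- $\pi\ge0$, and $\int_1^\infty\pi_i(x)\,dx/x=1$ for every $i$;
- $V^\circ(x)\le x\alpha$, with equality in the coordinates where $\pi_i(x)>0$;
- $V^\circ(x)$ maximizes $g^\circ(v)-\pi(x)\cdot v$ over $v\ge0$.

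In that case $H(w)=\max_{0\le v\le w}g^\circ(v)$ satisfies $H(x\alpha)=g^\circ(V^\circ(x))$ and has supergradient $\pi(x)$ at $x\alpha$. Lemma A.5 gives a mechanism with $t\ge g^\circ$. Moreover,

$$\mathbb E[g^\circ(V^\circ(X))]=\int_1^\infty\pi(x)\cdot\alpha\,\frac{dx}{x}=\alpha_C.$$

Parts 1 and 2 perturb the law of $V^\circ(X)$. Choose distinct points $x_l$ and replacement vectors $v^l$. On an interval of probability $\varepsilon$ starting at each $x_l$, replace $V^\circ(X)$ by $v^l$. Two observations apply for small $\varepsilon$.

(a) If $\sum_lg^\circ(v^l)>\sum_lg^\circ(V^\circ(x_l))$, then $\mathbb E[g^\circ]>\alpha_C$.

(b) Suppose the numbers $v^l_U$, once sorted, lie weakly below the sorted numbers $x_l\alpha_U$. Then $v_U$ is stochastically dominated by $X\alpha_U$, so no price for $U$ earns more than $\alpha_U$. Adding $k$ goods of value $\delta$ to the bundle raises this bound by at most $k\delta$.

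Bundled sales are monotone. Part 3 will therefore cover crossing categories in Parts 1 and 2, and we need only treat nested categories there.

**Part 1.** Given $K_1\subsetneq K_2$, choose goods $1\in K_1$ and $2\in K_2\setminus K_1$. Put $\alpha=(1,1)$, $\theta=\log(4/3)/\log2$, and

$$\tilde g(v)=\theta\min\{v_1,2\}+\min\{v_1,3\}+v_2-(v_{12}-7)_+,\qquad g^\circ=\frac{\tilde g-\tilde g(\alpha)}{\log4}.$$

Let $V^\circ(x)=(\min\{x,3\},\min\{x,4\})$. Let $\pi\log4$ equal $(1+\theta,1)$, $(1,1)$, $(0,1)$ and $0$ on $[1,2)$, $[2,3)$, $[3,4)$ and $[4,\infty)$, respectively. These support $g^\circ$. On the last interval, use $\tilde g(v)\le2\theta+v_{12}-(v_{12}-7)_+$.

For $F_1$, replace $V^\circ(1)=(1,1)$ by $(2,0)$. This raises $\tilde g$ by $\theta$, and (b) holds for $\{1,2\}$.

For $F_2$, replace $V^\circ(2)=(2,2)$ and $V^\circ(5)=(3,4)$ by $(2,5)$ and $(3,2)$. This raises the sum of $\tilde g$ by $1$, and (b) holds for $\{1\}$ and $\{2\}$.

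A partition that joins goods 1 and 2 earns at most $2+n\delta$ under $F_1^\delta$. A partition that separates them earns at most $2+n\delta$ under $F_2^\delta$. Apply Lemma A.6 with $\gamma=2$.

**Part 2.** Given $K_1\subsetneq K_2\subsetneq K_3$, choose goods $1\in K_1$, $2\in K_2\setminus K_1$ and $3\in K_3\setminus K_2$. Put $\alpha=(3,1,2)$,

$$\theta=\frac{\log5}{\log(4/3)}>1,\qquad \kappa=\frac{\log5}{\log(14/9)}>1,\qquad Z=\kappa\log\frac72,$$

$$\tilde g(v)=\theta\min\{v_1,4\}+\kappa\min\{v_{12},9\}+v_2+\kappa v_3-\kappa(v_{123}-16)_+,$$

and $g^\circ=(\tilde g-\tilde g(\alpha))/Z$. Define $V^\circ$ and $\pi$ by the following table.

| $x$ | $V^\circ(x)$ | $Z\pi(x)$ | Affine bound on $\tilde g$, tight at $V^\circ(x)$ |
|---|---|---|---|
| $[1,4/3)$ | $(3x,x,2x)$ | $(\kappa+\theta,\kappa+1,\kappa)$ | $\theta v_1+v_2+\kappa v_{123}$ |
| $[4/3,9/4)$ | $(3x,x,2x)$ | $(\kappa,\kappa+1,\kappa)$ | $4\theta+v_2+\kappa v_{123}$ |
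| $[9/4,7/2)$ | $(9-x,x,2x)$ | $(0,1,\kappa)$ | $4\theta+v_2+\kappa(9+v_3)$ |
| $[7/2,5)$ | $(9-x,x,7)$ | $(0,1,0)$ | $4\theta+v_2+16\kappa$ |
| $[5,\infty)$ | $(4,5,7)$ | $0$ | $4\theta+5+16\kappa$ |

The last bound uses $\theta\min\{v_1,4\}\le v_1+4(\theta-1)$ and $\kappa\min\{v_{12},9\}\le(\kappa-1)v_{12}+9$. The three integrals $\int Z\pi_i\,dx/x$ are

$$\kappa\log\tfrac94+\theta\log\tfrac43,\qquad \kappa\log\tfrac94+\log5,\qquad \kappa\log\tfrac72,$$

and each equals $Z$. So $(\alpha,\pi,V^\circ)$ supports $g^\circ$.

At $x=2,3,4,6$, replace $V^\circ(x)$ by the vectors

$$(6,3,3),\qquad(7,2,7),\qquad(4,4,8),\qquad(4,6,6).$$

The sum of $\tilde g$ rises from $16\theta+59\kappa+14$ to $16\theta+59\kappa+15$. Condition (b) holds for every bundle:

| $U$ | Sorted values $v^l_U$ | Bounds $x_l\alpha_U$ |
|---|---|---|
| 1 | 4, 4, 6, 7 | 6, 9, 12, 18 |
| 2 | 2, 3, 4, 6 | 2, 3, 4, 6 |
| 3 | 3, 6, 7, 8 | 4, 6, 8, 12 |
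| 12 | 8, 9, 9, 10 | 8, 12, 16, 24 |
| 13 | 9, 10, 12, 14 | 10, 15, 20, 30 |
| 23 | 6, 9, 12, 12 | 6, 9, 12, 18 |
| 123 | 12, 16, 16, 16 | 12, 18, 24, 36 |

The perturbed law $F$ thus has $\mathbb E_F[g^\circ]>6$, while every partition, at any prices, earns at most $6+n\delta$ under $F^\delta$. Apply Lemma A.6 with $\gamma=6$.

**Part 3.** Given crossing $K_1$ and $K_2$, choose goods $1\in K_1\setminus K_2$, $2\in K_1\cap K_2$ and $3\in K_2\setminus K_1$. Put $\alpha=(1,1,3)$,

$$A=\frac1{\log4},\qquad B=\frac{A\log(3/2)}{\log2},\qquad D=\frac{A\log(4/3)}{\log(5/2)},$$

and $\lambda=(A+B,\ A+B+D,\ A+D)$. With $h(y)=\lambda_2y_++(y_+)^2$, let

$$g^\circ(v)=\lambda\cdot(v-\alpha)-h(v_{12}-4)-h(v_{23}-10).$$

Define $V^\circ$, $\pi$ and multipliers $(y,y')$ as follows.

| $x$ | $V^\circ(x)$ | $\pi(x)$ | $(y,y')$ |
|---|---|---|---|
| $[1,2)$ | $(x,x,3x)$ | $\lambda$ | $(0,0)$ |
| $[2,5/2)$ | $(4-x,x,3x)$ | $(0,D,A+D)$ | $(A+B,0)$ |
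| $[5/2,3)$ | $(3x-6,10-3x,3x)$ | $(0,0,A)$ | $(A+B,D)$ |
| $[3,4)$ | $(x,4-x,6+x)$ | $(A,0,0)$ | $(B,A+D)$ |
| $[4,\infty)$ | $(4,0,10)$ | $0$ | $(A+B,A+D)$ |

In every row $\lambda-(y,\,y+y',\,y')\le\pi$. Equality fails only for good 2 in the last row, where $V_2^\circ=0$. Since $0\le y,y'<\lambda_2$, we also have

$$h(v_{12}-4)\ge y(v_{12}-4),\qquad h(v_{23}-10)\ge y'(v_{23}-10),$$

with equality at $V^\circ(x)$. Hence $V^\circ(x)$ maximizes $g^\circ(v)-\pi(x)\cdot v$. Furthermore, every maximizer satisfies

$$v_{12}\le4\ \ (\text{with equality if }y>0),\qquad v_{23}\le10\ \ (\text{with equality if }y'>0).\tag{7}$$

Each integral $\int\pi_i\,dx/x$ equals $A\log4=1$. So $(\alpha,\pi,V^\circ)$ supports $g^\circ$, and $\mathbb E[g^\circ(V^\circ(X))]=5$.

Consider an auxiliary three-good problem with categories $\{1,2\}$ and $\{2,3\}$, moment functions $h(\cdot-4)$ and $h(\cdot-10)$, and

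$$\Omega=\{(m,s)\in[0,20]^5:\ \lambda\cdot(m-\alpha)-s_{12}-s_{23}\ge5\}.$$

Strict feasibility holds near $m=(4,0,10)$, $s=0$, because $g^\circ(4,0,10)>5$. The law of $V^\circ(X)$ belongs to this problem's ambiguity set. We claim that its optimal guarantee $R^\circ$ exceeds $5$.

Let $V$ solve (1) for this problem, and put $a_i=\sup_xV_i(x)/x$. The support conditions give

$$g^\circ(V(x))\le g^\circ(V^\circ(x))+x\,\pi(x)\cdot(a-\alpha).$$

Taking expectations yields

$$5\le\mathbb E[g^\circ(V(X))]\le a_{123}\le J(V)=R^\circ.$$

Suppose $R^\circ=5$. Then, for almost every $x$, the vector $V(x)$ satisfies (7), and $V_i(x)=xa_i$ whenever $\pi_i(x)>0$.

- The first row gives $a_{12}\le2$, and the second gives $a_{12}\ge2$.
- The second row gives $a_{23}\le4$, and the third gives $a_{23}\ge4$.

Since $a_{123}=5$, we obtain $a=\alpha$. The same conditions then force $V=V^\circ$ almost everywhere on $[1,4]$. But $V_1^\circ(x)/x$ falls from $1$ to $3/5$ and then returns to $1$. Therefore $J(V)\ge5+2/5$, a contradiction. So $R^\circ>5$.

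Applied to the auxiliary problem, Theorem 1 supplies a function $g$ of the form required in Lemma A.6 and a mechanism with $t\ge g$. It also gives $\mathbb E[g(V^\circ(X))]\ge R^\circ>5$. Apply Lemma A.6 to $g$, with $\gamma=5$ and with $F_1=F_2$ the law of $V^\circ(X)$.

Under $F_1^\delta$, values lie below $X\alpha^\delta$, where $\alpha^\delta=(\alpha,\delta,\dots,\delta)$. Lemma A.1, applied to the curve $x\mapsto x\alpha^\delta$, shows that every monotone mechanism earns at most $\alpha_N^\delta\le5+n\delta<R^*$. ∎
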